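\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\Id{\operatorname{Id}}

\title[Moduli of minimal rational curves]{Moduli of germs of minimal rational curves with a fixed variety of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{variety of minimal rational tangents, cone structure, local equivalence, Koszul module}
\subjclass[2020]{14M22, 53C10, 32C22, 13D02}

\begin{document}

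\begin{abstract}
Hwang asked whether germs of minimal rational curves can be classified once their variety of minimal rational tangents $Z\subset\mathbb P^{n-1}$ is fixed. We show that, already for Veronese varieties $Z$, this problem contains the projective classification of subvarieties of codimension two of any odd degree at least seven. For every sufficiently ample embedding $Z$ of a polarized manifold, we show that the number of moduli is at least exponential in $n$. To each class in $H^1(\mathbb P^{n-1},\mathcal I_Z^k(k))$ we attach a projective manifold with variety of minimal rational tangents $Z$, and we prove that the germ of a general minimal rational curve determines the class up to the linear automorphisms of the cone over $Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a uniruled complex projective manifold of dimension $n$ with a family $\mathcal K$ of minimal rational curves. The directions of the members of $\mathcal K$ through a general point $x$ form a projective variety $\mathcal C_x\subset\mathbb PT_xX$, the variety of minimal rational tangents (Definition \ref{d.vmrt}). Two curves $C\subset X$ and $C'\subset X'$ are \emph{germ-equivalent} if a biholomorphism between Euclidean neighborhoods carries $C$ onto $C'$. By the extension theorem of Hwang and Mok (\cite{HM01}), many Fano manifolds of Picard number one are determined by the germ of a general minimal rational curve. This motivates the study of such germs.

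Let $V$ be a vector space of dimension $n$. Every submanifold $Z\subset\mathbb PV$ occurs as a variety of minimal rational tangents: regard $\mathbb PV$ as a hyperplane of $\mathbb P^n$, blow up $Z$, and take the lines meeting $Z$. These curves are said to be \emph{of locally flat type}. Hwang observes that a classification of all germs would therefore contain the projective classification of submanifolds, and is too large a problem (Section 1 of \cite{Hw26}). He proposes to fix $Z$.

\begin{question}[Question 1.11 of \cite{Hw26}]\label{question}
Fix a submanifold $Z\subset\mathbb PV$ of positive dimension, and consider families of minimal rational curves whose variety of minimal rational tangents at a general point is projectively equivalent to $Z$. Is the general member of locally flat type? If not, can its possible germs be classified?
\end{question}

Local flatness holds for the varieties of minimal rational tangents of irreducible Hermitian symmetric spaces, by the work of Mok (\cite{Mk08}). Hwang proved it under cohomological conditions on $Z$ together with the condition that the tangent lines of $Z$ span $\wedge^2V$ (\cite{Hw10}). Fu and Hwang proved it for many complete intersections, and found examples which are not locally homogeneous among hyperplane sections of Hermitian symmetric spaces (\cite{FH18}). Hwang and Li classified the germs for most adjoint varieties (\cite{HL24}), and highest weight varieties are studied further by Liu (\cite{Liu}).

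In this paper we show that fixing $Z$ does not, in general, make the classification problem small. The projective classification of subvarieties reappears even for homogeneous $Z$. Call two families of minimal rational curves \emph{inequivalent} if no general member of one is germ-equivalent to a general member of the other.

\begin{theorem}\label{t.veronese}
Let $m\geq2$, let $d\geq7$ be odd, and let $Z$ be the $d$-th Veronese embedding of $\mathbb P^m$. To each subvariety $Y\subset\mathbb P^m$ of codimension two and degree $d$ one can attach a projective manifold with a family $\mathcal K_Y$ of minimal rational curves, whose variety of minimal rational tangents at a general point is $Z$. The families $\mathcal K_Y$ and $\mathcal K_{Y'}$ are inequivalent unless $Y$ and $Y'$ are projectively equivalent.
\end{theorem}

Moreover, the number of parameters is very large for all sufficiently ample embeddings.

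\begin{theorem}\label{t.size}
For $Z\subset\mathbb P^{n-1}$, let $N(Z)$ be the supremum of the dimensions of holomorphic families of pairwise inequivalent pairs $(X,\mathcal K)$ with variety of minimal rational tangents $Z$ at a general point.
\begin{enumerate}
\item[\rm(1)] If $Z$ is the rational normal curve and $n\geq8$, then
$$N(Z)\geq\binom{2n-5}{n-4}-4.$$
\item[\rm(2)] Let $L$ be a very ample line bundle on a projective manifold $Y$ of positive dimension, and let $Z_d\subset\mathbb P^{n_d-1}$ be the embedding of $Y$ by $|L^d|$. There is a constant $c>1$ such that $N(Z_d)\geq c^{\,n_d}$ for all large $d$.
\end{enumerate}
\end{theorem}

Both results follow from a Torelli theorem. Write $\widehat Z\subset V\setminus\{0\}$ for the cone over $Z$, write $T_\alpha\subset V$ for its tangent space at $\alpha$, and let $G\subset\GL(V)$ be the group preserving $\widehat Z$. The group $G$ acts on
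$$H_k(Z):=H^1(\mathbb PV,\mathcal I_Z^k(k)).$$

\begin{theorem}\label{t.main}
Let $Z\subset\mathbb PV$ be a connected, nondegenerate, linearly normal submanifold of positive dimension. Assume that
\begin{enumerate}
\item[\rm(T)] the sum $T_{\alpha_1}+T_{\alpha_2}+T_{\alpha_3}+T_{\alpha_4}$ is direct for general $\alpha_1,\dots,\alpha_4\in\widehat Z$.
\end{enumerate}
Then each $\sigma\in H_k(Z)$, $k\geq2$, determines a projective manifold $X_\sigma$ of dimension $n$ and a family $\mathcal K_\sigma$ of minimal rational curves on it, with the following properties.
\begin{enumerate}
\item[\rm(1)] The variety of minimal rational tangents at a general point is projectively equivalent to $Z\subset\mathbb PV$.
\item[\rm(2)] The general member of $\mathcal K_\sigma$ is of locally flat type if and only if $\sigma=0$.
\item[\rm(3)] Let $\sigma\in H_k(Z)$ and $\sigma'\in H_{k'}(Z)$ be nonzero. If $k=k'$ and $\sigma'\in G\cdot\sigma$, then $(X_\sigma,\mathcal K_\sigma)$ and $(X_{\sigma'},\mathcal K_{\sigma'})$ are isomorphic. Otherwise the two families are inequivalent.
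\end{enumerate}
\end{theorem}

The proof has two parts.
\begin{enumerate}
\item[$\bullet$] (Construction) The class $\sigma$ defines an affine line bundle on the blow-up of $\mathbb PV$ along $Z$ which is trivial on the general lines meeting $Z$. Its sections over these lines are the minimal rational curves.
\item[$\bullet$] (Local equivalence) The class $\sigma$ corresponds to a closed polynomial $2$-form on $V$. This form appears in the torsion of the structure defined by the varieties of minimal rational tangents, and condition (T) prevents a change of frame from altering it.
\end{enumerate}

The passage from a bundle which is trivial on lines to a connection is the idea of Ward's correspondence (\cite{Ward}). For $k=2$, our examples are related to Hwang's construction on nilpotent groups (\cite{HwMeta}), where the variety of minimal rational tangents is linearly degenerate, by a quotient of the kind used by Cahen and Schwachh\"ofer (\cite{CS}). The spaces of $2$-forms that occur are dual to the graded pieces of a Koszul module in the sense of Papadima and Suciu (\cite{PS}). Their connection with powers of $\mathcal I_Z$ is due to Wahl for $k=2$ (\cite{Wahl}) and to Aprodu, Farkas, Raicu and Weyman in general (\cite{AFRW}). We prove the explicit version that we need.

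The manifolds $X_\sigma$ have Picard number three, so our results say nothing about Question \ref{question} restricted to Picard number one. We do not claim that they exhaust the germs with a given $Z$, and we prove no upper bound for $N(Z)$.

Section \ref{s.vmrt} recalls minimal rational curves and cone structures. In Section \ref{s.cohomology} we describe $H_k(Z)$ by differential forms and estimate its dimension. We construct $(X_\sigma,\mathcal K_\sigma)$ in Section \ref{s.construction} and solve the local equivalence problem in Section \ref{s.equivalence}, which gives Theorem \ref{t.main}. Theorem \ref{t.veronese} and Theorem \ref{t.size} are deduced in Section \ref{s.ample}.

\section{Varieties of minimal rational tangents}\label{s.vmrt}

\subsection{Minimal rational curves}

We follow the conventions of \cite{Hw26}. In particular, $\mathbb PV$ is the space of lines in $V$. For spaces of rational curves, see Chapter II of \cite{Kol}.

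\begin{definition}\label{d.vmrt}
Let $\mathcal K$ be an irreducible component of the normalized space of rational curves on a projective manifold $X$, and let $\mu:\mathcal U\to X$ be the evaluation map of its universal family. We call $\mathcal K$ a \emph{family of minimal rational curves} if $\mu^{-1}(x)$ is nonempty and projective for general $x\in X$. For such $x$, the closure $\mathcal C_x\subset\mathbb PT_xX$ of the set of tangent directions of members through $x$ is the \emph{variety of minimal rational tangents} at $x$.
\end{definition}

\begin{lemma}\label{l.minimal}
Let $U$ be a nonempty Zariski open subset of a projective manifold $X$ of dimension $n$, and let $Z$ be a connected projective manifold of dimension $p$. Let $C_{m,z}\subset X$, for $(m,z)\in U\times Z$, be an algebraic family of smooth rational curves with normal bundle $\mathcal O(1)^p\oplus\mathcal O^{n-1-p}$. Assume that $m\in C_{m,z}$, and that $C_{m,z}\neq C_{m,z'}$ for $z\neq z'$. Then these curves belong to a family of minimal rational curves whose members through any $m\in U$ are exactly the curves $C_{m,z}$.
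\end{lemma}

\begin{proof}
The curves are free, so they are smooth points of a single component $\mathcal K$, of dimension $n+p-1$. The pointed curves $(C_{m,z},m)$ define an injective morphism $U\times Z\to\mu^{-1}(U)$ over $U$. Both sides are irreducible of dimension $n+p$, and the source is proper over $U$. Hence the morphism is surjective.
\end{proof}

\subsection{Cone structures}

\begin{definition}
A \emph{$Z$-cone structure} on a complex manifold $U$ is a closed submanifold $\mathcal C\subset\mathbb PTU$ whose fibers are projectively equivalent to $Z\subset\mathbb PV$. A \emph{local equivalence} of two such structures is a biholomorphism between connected open subsets whose differential carries one onto the other. The structure $V\times Z\subset\mathbb PTV$ is called \emph{flat}.
\end{definition}

We use the following easy direction of Proposition 2.3 of \cite{Hw26}.

\begin{lemma}\label{l.germ}
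Let $(X,U,C_{m,z})$ and $(X',U',C'_{m',z'})$ be as in Lemma \ref{l.minimal}. Assume that the tangent directions of these curves define $Z$-cone structures $\mathcal C$ on $U$ and $\mathcal C'$ on $U'$. If some $C_{m,z}$ is germ-equivalent to some $C'_{m',z'}$, then there is a local equivalence from $\mathcal C$ to $\mathcal C'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the germ-equivalence. Moving $m$ along the curve, we may assume that $\varphi(m)\in U'$. For $(m_1,z_1)$ near $(m,z)$, the curve $\varphi(C_{m_1,z_1})$ is a small deformation of the free curve $C'_{m',z'}$, so it belongs to the same family. Thus $d\varphi$ maps a nonempty open subset of $\mathcal C_{m_1}$ into $\mathcal C'_{\varphi(m_1)}$. These varieties are irreducible of the same dimension, so $d\varphi(\mathcal C_{m_1})=\mathcal C'_{\varphi(m_1)}$.
\end{proof}

This applies in particular to the curves of locally flat type, which define the flat structure on $\mathbb P^n\setminus\mathbb PV$.

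\section{$H^1$-cohomologies and closed two-forms}\label{s.cohomology}

From now on $Z\subset\mathbb PV$ is a connected submanifold of dimension $p\geq1$ such that the restriction $V^*\to H^0(Z,\mathcal O(1))$ is an isomorphism, and $n\geq3$. We fix $k\geq2$.

\begin{notation}
Put
$$\Lambda_Z:=\{\omega\in\wedge^2V^*:\ \omega(\alpha,v)=0\text{ for all }\alpha\in\widehat Z,\ v\in T_\alpha\}.$$
This is the kernel of the Gaussian map $\wedge^2V^*\to H^0(Z,\Omega^1_Z(2))$. Its codimension $\kappa$ in $\wedge^2V^*$ therefore satisfies
\begin{equation}\label{e.kappa}
\kappa\leq h^0(Z,\Omega_Z^1(2)).
\end{equation}
A polynomial differential form on $V$ has \emph{weight} $k$ if its pull-back by multiplication by $\lambda$ is $\lambda^k$ times itself. Let $F_k$ be the space of closed $2$-forms $\Phi$ of weight $k$ with $\Phi_x\in\Lambda_Z$ for all $x\in V$.
\end{notation}

By Cartan's formula for the Euler vector field, a closed $2$-form $\Phi$ of weight $k$ has a unique primitive $\theta$ of weight $k$ with $\theta_x(x)=0$, namely
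\begin{equation}\label{e.primitive}
\theta_x(v)=\tfrac1k\Phi_x(x,v).
\end{equation}

\subsection{The form attached to a cohomology class}

Since $H^1(\mathbb PV,\mathcal O(k))=0$, the space $H_k(Z)$ is the cokernel of
$$\Sym^kV^*\longrightarrow H^0\big(\mathbb PV,(\mathcal O/\mathcal I_Z^k)(k)\big).$$
A section $\sigma$ of $(\mathcal O/\mathcal I_Z^k)(k)$ is given by homogeneous functions $\sigma_i$ of degree $k$ on the cones over the members $U_i$ of a Zariski open cover of $\mathbb PV$, such that $\sigma_i-\sigma_j$ vanishes to order $k$ along $\widehat Z$.

For $\alpha\in\widehat Z$, let $Q(\alpha,y)$ be the Taylor polynomial of degree $k-1$ in $y$ of $\sigma_i(\alpha+y)$. It does not depend on $i$. As $Z$ is smooth, $Q$ determines $\sigma$. The part of $Q$ of degree $j$ in $y$ is homogeneous of degree $k-j$ in $\alpha$. By linear normality, the part of degree $k-1$ in $y$ is
$$\theta_y(\alpha)$$
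for a unique $1$-form $\theta\in\Sym^{k-1}V^*\otimes V^*$ of weight $k$. If $\sigma$ comes from a polynomial $f\in\Sym^kV^*$, then $\theta=df$.

For any $1$-form $\theta$ of weight $k$, put
$$S_\theta(\alpha,y):=\int_0^1\theta_{y+t\alpha}(\alpha)\,dt.$$
This is the integral of $\theta$ over the segment from $y$ to $y+\alpha$. Moving the initial point of the segment and keeping its end point fixed, we get
\begin{equation}\label{e.variation}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}S_\theta(\alpha+\varepsilon v,y-\varepsilon v)
=\theta_y(v)+\int_0^1(1-t)\,(d\theta)_{y+t\alpha}(\alpha,v)\,dt.
\end{equation}

\begin{lemma}\label{l.integral}
If $\theta$ is attached to $\sigma$, then $Q=S_\theta$ on $\widehat Z\times V$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\widehat Z$. For $x\in V$, the expression $q_x(s,\tau):=Q(\tau\alpha,sx)$ is the unique binary form of degree $k$ such that $q_x(1,0)=0$ and
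$$q_x(s,\tau)\equiv\sigma_i(sx+\tau\alpha)\pmod{s^k}$$
near $(s,\tau)=(0,1)$. The coefficient of $s^{k-1}\tau$ in $q_x$ is $\theta_x(\alpha)$. By uniqueness,
$$q_{x+t\alpha}(s,\tau)=q_x(s,\tau+st)-q_x(1,t)s^k.$$
Comparing the coefficients of $s^{k-1}\tau$ gives $\theta_{x+t\alpha}(\alpha)=\frac{d}{dt}q_x(1,t)$. Now integrate from $0$ to $1$.
\end{proof}

\begin{proposition}[cf. \cite{Wahl}, \cite{AFRW}]\label{p.forms}
The map $\sigma\mapsto d\theta$ induces a $G$-equivariant isomorphism $H_k(Z)\simeq F_k$. Each class has a unique representative with $\theta_x(x)=0$.
\end{proposition}

\begin{proof}
Let $\theta$ be attached to $\sigma$, and let $v\in T_\alpha$. The derivative of the Taylor polynomial $Q(\alpha,y)$ in the direction $(v,-v)$ is homogeneous of degree $k-1$ in $y$, since the terms of lower degree cancel in pairs. The same homogeneity holds for $\theta_y(v)$. The integral in (\ref{e.variation}) has degree at most $k-2$ in $y$, so it vanishes by Lemma \ref{l.integral}. Its part of degree $k-2$ is $\frac12(d\theta)_y(\alpha,v)$. Hence $d\theta\in F_k$.

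By Lemma \ref{l.integral}, the form $\theta$ determines $\sigma$. If $d\theta=0$, then $\theta=df$ with $f\in\Sym^kV^*$, and so $\sigma$ comes from $f$. Thus we have an injection $H_k(Z)\to F_k$, which is clearly equivariant. Subtracting the polynomial $f(x)=\frac1k\theta_x(x)$ from $\sigma$ gives the unique representative with $\theta_x(x)=0$.

It remains to prove surjectivity. Let $\Phi\in F_k$ and define $\theta$ by (\ref{e.primitive}). Near a point of $\widehat Z$, choose a holomorphic retraction $r$ onto $\widehat Z$ and put
$$\sigma_r(z):=S_\theta\big(r(z),z-r(z)\big).$$
Let $z=\alpha+y$ with $\alpha\in\widehat Z$ and $y$ small. Join $\alpha$ to $r(z)$ by a path $\gamma$ in $\widehat Z$ of length $O(|y|)$. By (\ref{e.variation}) and the definition of $F_k$, the derivative of $S_\theta(\gamma,z-\gamma)$ along the path is $\theta_{z-\gamma}(\dot\gamma)$. Therefore
$$\sigma_r(\alpha+y)=S_\theta(\alpha,y)+O(|y|^k).$$
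So $S_\theta(\alpha,\cdot)$ is the Taylor polynomial of degree $k-1$ of $\sigma_r$ at $\alpha$. It follows that $\sigma_r$ modulo $\mathcal I_{\widehat Z}^k$ is independent of $r$. It is homogeneous of degree $k$, because $S_\theta$ is. These functions define a holomorphic section of $(\mathcal O/\mathcal I_Z^k)(k)$, which is algebraic by GAGA. The part of $S_\theta(\alpha,y)$ of degree $k-1$ in $y$ is $\theta_y(\alpha)$, so this section is mapped to $\Phi$.
\end{proof}

\subsection{Dimensions}

\begin{proposition}\label{p.dimension}
We have $H_2(Z)\simeq\Lambda_Z$, and for all $k\geq2$,
$$\dim H_k(Z)\geq\binom{n+k-3}{k-2}\left(\frac{(n-1)(n+k-2)}{k}-\kappa\right).$$
\end{proposition}

\begin{proof}
A $2$-form of weight two has constant coefficients, which gives the first statement. The space of closed $2$-forms of weight $k$ is the space of $1$-forms of weight $k$ modulo exact forms. Its dimension is
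$$n\binom{n+k-2}{k-1}-\binom{n+k-1}{k}=\binom{n+k-3}{k-2}\frac{(n-1)(n+k-2)}{k}.$$
The subspace $F_k$ is the kernel of a linear map from it to $\Sym^{k-2}V^*\otimes(\wedge^2V^*/\Lambda_Z)$.
\end{proof}

\section{The manifolds $X_\sigma$}\label{s.construction}

In this section and the next we assume (T). Let $\Sigma\subset V$ be the affine cone over the secant variety of $Z$. It contains all $T_\alpha$, and $\dim\Sigma\leq2(p+1)<n$. We represent a given class in $H_k(Z)$ by the section $\sigma$ with $\theta_x(x)=0$, and put $\Phi=d\theta$.

\subsection{Construction}

Let $b:B\to\mathbb PV$ be the blow-up along $Z$, with exceptional divisor $E$, and put
$$\mathcal L:=b^*\mathcal O(k)\otimes\mathcal O(-kE)\subset b^*\mathcal O(k).$$
The differences $\sigma_i-\sigma_j$ pull back to sections of $\mathcal L$. Glue the total spaces of $\mathcal L|_{b^{-1}(U_i)}$ by the translations
$$w_j=w_i+\sigma_i-\sigma_j.$$
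We obtain an affine line bundle $M\to B$. Adding a point at infinity to each fiber, we obtain the projectivization $X_\sigma\to B$ of a vector bundle of rank two. It is a projective manifold of dimension $n$. The cocycle can be chosen to depend linearly on $\sigma$, so these manifolds form a holomorphic family over $H_k(Z)$.

Over $\mathbb PV\setminus Z$, the coordinate $u=w_i+\sigma_i$ identifies $M$ with the total space of $\mathcal O(k)$. We write its points as $[x,u]$, where $[x,u]=[\lambda x,\lambda^ku]$ for $\lambda\in\mathbb C^*$. Put
$$U:=\{[x,u]:\ x\notin\Sigma,\ u\neq0\}\subset X_\sigma.$$
For $m=[x,u]\in U$ and $\alpha\in\widehat Z$, let $C_{m,\alpha}$ be the closure of the curve
\begin{equation}\label{e.curve}
(s:\tau)\longmapsto\big[\,sx+\tau\alpha,\ us^k+Q(\tau\alpha,sx)\,\big],\qquad s\neq0.
\end{equation}
It depends only on $m$ and on $[\alpha]\in Z$, and it passes through $m$ at $(s:\tau)=(1:0)$.

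\begin{proposition}\label{p.family}
The curves $C_{m,\alpha}$ are smooth rational curves with normal bundle $\mathcal O(1)^p\oplus\mathcal O^{n-1-p}$. They belong to a family $\mathcal K_\sigma$ of minimal rational curves on $X_\sigma$, and they are all its members through $m\in U$.
\end{proposition}

\begin{proof}
Since $x\notin\Sigma$, the line $\ell$ joining $[x]$ and $[\alpha]$ meets $Z$ in the single reduced point $s=0$. So on the family of these lines the ideal $\mathcal I_Z$ pulls back to the invertible ideal $(s)$, and the family lifts to $B$. By the definition of $Q$, the function
$$us^k+Q(\tau\alpha,sx)-\sigma_i(sx+\tau\alpha)$$
is divisible by $s^k$. Thus $w_i$ is a regular section of the pull-back of $\mathcal L$ near $s=0$. Hence (\ref{e.curve}) extends to an algebraic family of sections of $M$ over the strict transforms $\widetilde\ell$, parametrized by $U\times Z$.

The normal bundle of $\widetilde\ell$ in $B$ is the subsheaf of $N_{\ell/\mathbb PV}=\mathcal O(1)^{n-2}$ consisting of sections whose value at $[\alpha]$ lies in the image of the tangent space of $Z$. This image has dimension $p$. As $\mathcal L$ has degree zero on $\widetilde\ell$, we get an exact sequence
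$$0\to\mathcal O\to N_{C_{m,\alpha}/X_\sigma}\to\mathcal O(1)^p\oplus\mathcal O^{n-2-p}\to0,$$
which splits. For fixed $m$, distinct points of $Z$ give distinct lines. Now apply Lemma \ref{l.minimal}.
\end{proof}

\subsection{Varieties of minimal rational tangents}

The map $V\setminus\Sigma\to U$ given by $x\mapsto[x,1]$ is surjective and \'etale. We use it as a chart.

\begin{proposition}\label{p.frame}
For $v\in V$, define a vector field on $V$ by
$$\xi_v(x):=v-\tfrac1k\theta_x(v)\,x.$$
\begin{enumerate}
\item[\rm(1)] For every $x$, the map $v\mapsto\xi_v(x)$ is a linear isomorphism. For $x\notin\Sigma$ it carries $Z$ onto the variety of minimal rational tangents of $\mathcal K_\sigma$ at $[x,1]$.
\item[\rm(2)] We have $[\xi_v,\xi_w](x)=\xi_{c_x(v,w)}(x)$, where
$$c_x(v,w)=\tfrac1k\big(\theta_x(v)\,w-\theta_x(w)\,v-\Phi_x(v,w)\,x\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
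(1) The map is unipotent because $\theta_x(x)=0$. Set $s=u=1$ in (\ref{e.curve}). The derivative at $\tau=0$ is $(\alpha,\theta_x(\alpha))$. Modulo the tangent vector $(x,k)$ of the $\mathbb C^*$-orbit, this equals $(\xi_\alpha(x),0)$.

(2) Let $\epsilon$ be the Euler vector field and put $a_v:=\frac1k\theta(v)$, so that $\xi_v=\partial_v-a_v\epsilon$. The functions $a_v$ and $a_w$ are homogeneous of the same degree, hence $[a_v\epsilon,a_w\epsilon]=0$. Using $[\partial_v,\epsilon]=\partial_v$, we obtain
\begin{align*}
[\xi_v,\xi_w]&=-(\partial_va_w-\partial_wa_v)\,\epsilon+a_v\partial_w-a_w\partial_v\\
&=-\tfrac1k\Phi(v,w)\,\epsilon+a_v\xi_w-a_w\xi_v.
\end{align*}
Finally, $\epsilon(x)=x=\xi_x(x)$.
\end{proof}

We denote by $\mathcal C_\sigma$ the $Z$-cone structure on $V\setminus\Sigma$ given by Proposition \ref{p.frame} (1).

\section{Local equivalence of cone structures}\label{s.equivalence}

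\subsection{An algebraic lemma}

Let $\mathfrak g$ be the Lie algebra of $G$. It contains $\Id$, and $\mathfrak g\cdot\alpha\subset T_\alpha$ for all $\alpha\in\widehat Z$.

\begin{lemma}\label{l.rank}
Let $A:V\to\mathfrak g$ be linear. If all the vectors
$$\partial A(v,w):=A(v)w-A(w)v,\qquad v,w\in V,$$
lie in a subspace of dimension at most two, then $A=0$.
\end{lemma}

\begin{proof}
Suppose that $A\neq0$. Since $\widehat Z$ is irreducible and spans $V$, we have $A(\alpha)\beta\neq0$ for general $\alpha,\beta\in\widehat Z$. Take general $\alpha_1,\dots,\alpha_4\in\widehat Z$. For $i=1,2,3$, the vector $\partial A(\alpha_4,\alpha_i)$ lies in $T_{\alpha_i}\oplus T_{\alpha_4}$, and its component in $T_{\alpha_i}$ is $A(\alpha_4)\alpha_i\neq0$. By (T), these three vectors are linearly independent, a contradiction.
\end{proof}

\subsection{Linearity of local equivalences}

Let $\sigma'\in H_{k'}(Z)$ be a second class, with $k'\geq2$. Its associated objects are marked by primes.

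\begin{proposition}\label{p.linear}
Assume that $\sigma\neq0$, and let $\varphi$ be a local equivalence from $\mathcal C_\sigma$ to $\mathcal C_{\sigma'}$. Then $k=k'$, and $\varphi$ is the restriction of an element $g\in G$ with $g^*\sigma'=\sigma$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.frame} (1), there is a holomorphic map $g$ from the domain of $\varphi$ to $G$ such that
\begin{equation}\label{e.gauge}
d\varphi\big(\xi_v(x)\big)=\xi'_{g(x)v}\big(\varphi(x)\big)\quad\text{for all }v\in V.
\end{equation}

\medskip
\noindent\textbf{Step 1.} We show that $g$ is constant up to a scalar factor. Put $h_x(v):=g^{-1}(\xi_vg)(x)\in\mathfrak g$. Taking brackets in (\ref{e.gauge}) gives
$$c_x(v,w)=g^{-1}c'_{\varphi(x)}(gv,gw)+\partial h_x(v,w).$$
Define $A_x:V\to\mathfrak g$ by
$$A_x(v):=h_x(v)+\Big(\tfrac1{k'}\theta'_{\varphi(x)}(gv)-\tfrac1k\theta_x(v)\Big)\Id.$$
By Proposition \ref{p.frame} (2),
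\begin{equation}\label{e.torsion}
\partial A_x(v,w)=\tfrac1{k'}\Phi'_{\varphi(x)}(gv,gw)\,g^{-1}\varphi(x)-\tfrac1k\Phi_x(v,w)\,x.
\end{equation}
For fixed $x$, the right side lies in the span of two vectors. Lemma \ref{l.rank} gives $A_x=0$. Thus $h_x(v)$ is a scalar for all $x$ and $v$. Since the domain is connected,
$$g(x)=\lambda(x)g_0$$
for some $g_0\in G$ and a nowhere vanishing holomorphic function $\lambda$. Replacing $\varphi$ by $g_0^{-1}\varphi$ and $\sigma'$ by $g_0^*\sigma'$, we may assume that $g_0=\Id$.

\medskip
\noindent\textbf{Step 2.} We show that $\varphi(x)=\lambda(x)x$. By Step 1, the right side of (\ref{e.torsion}) vanishes. By Proposition \ref{p.forms}, we have $\Phi_x\neq0$ on a dense open set. Hence $\varphi(x)=\nu(x)x$ for a holomorphic function $\nu$. Modulo $\mathbb Cx$, equation (\ref{e.gauge}) reads $\nu v\equiv\lambda v$, so $\nu=\lambda$.

\medskip
\noindent\textbf{Step 3.} We show that $k=k'$ and that $\lambda$ is constant. The remaining terms of (\ref{e.gauge}) and the vanishing of (\ref{e.torsion}) now give
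\begin{align}
\lambda^{-1}\xi_v(\lambda)&=\tfrac1k\theta(v)-\tfrac1{k'}\lambda^{k'}\theta'(v),\label{e.one}\\
\tfrac1k\Phi&=\tfrac1{k'}\lambda^{k'}\Phi'.\label{e.two}
\end{align}
Evaluate (\ref{e.one}) at the point $x$ with $v=x$. Since $\theta_x(x)=\theta'_x(x)=0$, the Euler vector field annihilates $\lambda$. The Lie derivative along that field therefore multiplies the left side of (\ref{e.two}) by $k$ and the right side by $k'$. As $\Phi\neq0$, we get $k=k'$.

By (\ref{e.two}) and (\ref{e.primitive}), we have $\theta=\lambda^k\theta'$. Then (\ref{e.one}) shows that $\xi_v(\lambda)=0$ for all $v$. So $\lambda$ is constant, $\varphi=\lambda\Id$, and $\varphi^*\Phi'=\Phi$. By Proposition \ref{p.forms}, this means that $\varphi^*\sigma'=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Statement (1) follows from Proposition \ref{p.family} and Proposition \ref{p.frame}.

If $\sigma=0$, then $\xi_v=\partial_v$ and $\mathcal C_\sigma$ is the flat structure. For nonlinear $Z$, a local equivalence of the cone structures of two families of minimal rational curves implies that a general member of the first is germ-equivalent to a member of the second (Proposition 2.1 of \cite{HM01}, Proposition 2.3 of \cite{Hw26}). So the general member of $\mathcal K_0$ is of locally flat type. If $\sigma\neq0$, then Proposition \ref{p.linear} with $\sigma'=0$ shows that $\mathcal C_\sigma$ has no local equivalence to the flat structure. Lemma \ref{l.germ} then gives (2).

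An element $g\in G$ with $g^*\sigma'=\sigma$ acts on $B$ and $\mathcal L$ and matches the gluing data and the curves (\ref{e.curve}). It therefore induces an isomorphism from $(X_\sigma,\mathcal K_\sigma)$ to $(X_{\sigma'},\mathcal K_{\sigma'})$. Conversely, if general members of the two families are germ-equivalent, then Lemma \ref{l.germ} and Proposition \ref{p.linear} produce such an element. This proves (3).
\end{proof}

\begin{remark}
Proposition \ref{p.linear} also describes the local symmetries. For $\sigma\neq0$, every local automorphism of $\mathcal C_\sigma$ comes from the stabilizer of $\sigma$ in $G$. A linear map fixing a point $x\neq0$ cannot have differential $-\Id$, so $\mathcal C_\sigma$ is not locally symmetric. The stabilizer contains only finitely many scalars, so $\mathcal C_\sigma$ is not locally homogeneous when $\dim G\leq n$. This inequality holds in Theorem \ref{t.veronese} and in Theorem \ref{t.size} (1).
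\end{remark}

\section{Sufficiently ample embeddings}\label{s.ample}

\begin{lemma}\label{l.seven}
Let $L$ be a very ample line bundle on a connected projective manifold $Y$ of positive dimension. For $d\geq7$, the embedding of $Y$ by $|L^d|$ satisfies the hypotheses of Theorem \ref{t.main}.
\end{lemma}

\begin{proof}
Only (T) requires a proof. Dually, we have to show that sections of $L^d$ realize arbitrary $1$-jets at four distinct points $y_1,\dots,y_4$. Fix $i$. For $j\neq i$, choose a section $l_j$ of $L$ which vanishes at $y_j$ but not at $y_i$. The sections
$$f\prod_{j\neq i}l_j^2,\qquad f\in H^0(Y,L^{d-6}),$$
have zero $1$-jet at $y_j$ for $j\neq i$. They realize every $1$-jet at $y_i$, because $L^{d-6}$ is very ample.
\end{proof}

\subsection{Veronese varieties}

\begin{proof}[Proof of Theorem \ref{t.veronese}]
Write $\mathbb P^m=\mathbb PW$ and $V=\Sym^dW$. Then $\widehat Z=\{a^d:0\neq a\in W\}$, and $G$ is the image of $\GL(W)$.

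The lines meeting $Y$ form a hypersurface in the Grassmannian of lines. Its equation is the Chow form $R_Y$, which has degree $d$ in the Pl\"ucker coordinates and determines $Y$. The polynomial $R_Y(a\wedge b)$ has bidegree $(d,d)$ in $(a,b)$. So there is a unique bilinear form $\omega_Y\neq0$ on $V$ with
$$\omega_Y(a^d,b^d)=R_Y(a\wedge b).$$
It is skew-symmetric because $d$ is odd. Moreover,
$$\omega_Y\big(a^d,(a+tb)^d\big)=t^dR_Y(a\wedge b).$$
Differentiating at $t=0$, we see that $\omega_Y\in\Lambda_Z\simeq H_2(Z)$.

Let $\mathcal K_Y$ be the family given by this class in Theorem \ref{t.main}. Rescaling $R_Y$ does not change the $G$-orbit of $\omega_Y$, since $G$ contains the scalars. The forms $\omega_Y$ and $\omega_{Y'}$ lie in the same $G$-orbit exactly when $Y$ and $Y'$ are projectively equivalent. We conclude by Theorem \ref{t.main} (3).
\end{proof}

\subsection{The number of moduli}

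\begin{proof}[Proof of Theorem \ref{t.size}]
By Rosenlicht's theorem, a dense $G$-invariant open subset of $H_k(Z)$ has a geometric quotient. The image of a local holomorphic section of the quotient map meets each orbit at most once. Theorem \ref{t.main} and Lemma \ref{l.seven} therefore give, in both cases,
\begin{equation}\label{e.count}
N(Z)\geq\dim H_k(Z)-\dim G\quad\text{for all }k\geq2.
\end{equation}

(1) The curve has degree $n-1\geq7$, and $\dim G=4$. By (\ref{e.kappa}),
$$\kappa\leq h^0(\mathbb P^1,\mathcal O(2n-4))=2n-3.$$
Proposition \ref{p.dimension} with $k=n-2$ gives
$$\dim H_{n-2}(Z)\geq\binom{2n-5}{n-4}\big(2(n-1)-(2n-3)\big)=\binom{2n-5}{n-4}.$$

(2) Write $n=n_d$. Both $n$ and $h^0(Y,\Omega_Y^1\otimes L^{2d})$ grow like positive multiples of $d^{\dim Y}$. By (\ref{e.kappa}), there is a constant $a\geq1$, independent of $d$, with $\kappa\leq an$. Put $k=\lfloor n/(2a)\rfloor$. For large $d$ we have $k\geq2$ and
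$$\frac{(n-1)(n+k-2)}{k}-\kappa\geq2a(n-1)-an\geq1.$$
Proposition \ref{p.dimension} gives
$$\dim H_k(Z_d)\geq\binom{n+k-3}{k-2}\geq2^{k-2}.$$
Since $\dim G\leq n^2$, the assertion follows from (\ref{e.count}) for any $c$ with $1<c<2^{1/(2a)}$.
\end{proof}

\end{document}
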